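\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\Nef}{\operatorname{Nef}}
\newcommand{\Fl}{\operatorname{Fl}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\Aff}{{\mathbb A}}

\begin{document}

\baselineskip=15pt

\title[Nef cones of flag bundles and Hilbert's tenth problem]{Nef cones of flag
bundles over a surface and Hilbert's tenth problem}
\author{Claude}
\date{Autonomous unpublished manuscript}


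\begin{abstract}
Let $X$ be the projective plane, or any smooth projective variety over $\QQ$ of
dimension at least two and Picard number one. We prove that a subset of $\QQ^m$ is
the locus where the nef cone jumps, in a family of flag bundles over $X$
parametrized by $\Aff^m$ and defined over $\QQ$, if and only if it is recursively
enumerable. It follows that no algorithm decides whether the nef cone of a flag
bundle over $X$ is semialgebraic, or whether two such cones coincide. The proof
rests on an exact computation of the nef cones of certain projective bundles over
the product of a curve with an elliptic curve.
\end{abstract}

\maketitle

\section{Introduction}

Over a smooth complex projective curve, the nef cone of a flag bundle is known
completely. Miyaoka treated the projective bundle of a semistable vector bundle
\cite[Theorem 3.1]{Mi}, and Biswas and Parameswaran treated all flag bundles
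\cite[Theorem 5.1]{BP}. The cone is simplicial, and its generators are read off
from the Harder--Narasimhan polygon. In particular, in a family of flag bundles
over a curve, the nef cone is constant outside a proper closed subset of the
parameter space. Over a base of higher dimension, the cone has been computed for
special classes of bundles (see \cite{MR} for example). We show that there can be
no general computation of this kind, already over $\PP^2$.

Let $X$ be a smooth projective variety, and let $\cE$ be a vector bundle on
$X\times\Aff^m$, both defined over $\QQ$. Fix a type of flags. For $t\in\CC^m$, let
$\Fl(\cE_t)$ be the corresponding flag bundle over $X$. The real N\'eron--Severi
groups of these varieties are canonically identified. The nef cone is the same for
all $t$ whose coordinates are algebraically independent over $\QQ$; call it the
\textit{generic cone}. The \textit{jump locus} is the set of all $t\in\CC^m$ such
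that $\Nef(\Fl(\cE_t))$ differs from the generic cone.

Recall that a subset of $\QQ^m$ is \textit{recursively enumerable} if some
algorithm lists its elements. The following theorem says that this is the only
constraint on a jump locus consisting of rational points.

\begin{theorem}\label{thm0}
Assume that $\dim X\geq 2$, and that $X$ has Picard number one over $\CC$. For a
subset $\Sigma\subset\QQ^m$, the following two statements are equivalent.
\begin{enumerate}
\item The set $\Sigma$ is recursively enumerable.
\item The set $\Sigma$ is the jump locus for some $\cE$ and some type of flags.
\end{enumerate}
When they hold, $\cE$ can be chosen so that $\Nef(\Fl(\cE_t))$ is semialgebraic
for $t\notin\Sigma$, and has infinitely many facets for $t\in\Sigma$.
\end{theorem}

(The proof is in Section \ref{se-jump}.)

\begin{corollary}\label{cor0}
There are a vector bundle $\cE$ on $\PP^2\times\Aff^1$, defined over $\QQ$, and a
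type of flags, such that no algorithm decides, for a given integer $t$, whether
$\Nef(\Fl(\cE_t))$ is semialgebraic. Nor does any algorithm decide whether this
cone equals $\Nef(\Fl(\cE_{1/2}))$.
\end{corollary}

These are deduced from an explicit formula. For each $n$ we construct a surface
$S=B\times E$, where $B$ is a curve and $E$ is an elliptic curve, together with
sections $\Gamma_v$, $v\in\ZZ^n$, of the projection $S\to B$. Let $F$ be a fiber
of this projection. The nef cone of $S$ is a circular cone.

\begin{theorem}\label{thm0b}
Given finitely many polynomials in $n$ variables with rational coefficients, there
are a vector bundle $V$ on $S$ and rational numbers $0<a<N$ with the following
property. Let $\xi$ be the tautological class on $\PP(V)$. A class $\lambda\xi+M$,
with $\lambda\in\RR$ and $M\in{\rm NS}(S)_\RR$, is nef if and only if
$$
\lambda\geq 0,\qquad M-a\lambda F\in\Nef(S),\qquad M\cdot F\geq N\lambda,
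$$
and $M\cdot\Gamma_v\geq N\lambda$ for every common zero $v\in\ZZ^n$ of the
polynomials. Each common zero gives a different facet of the nef cone.
\end{theorem}

(See Theorem \ref{thm1} and Proposition \ref{prop-facet}.)

Nef cones can jump even in families of singular Fano varieties \cite{To}. Lesieutre
found a family of surfaces in which the nef cone jumps along countably many
hypersurfaces, obtained from a single one by iterating a Cremona transformation
\cite{Le}. Yasuda showed that nef cones can be approximated algorithmically, and
noted that no exact algorithm was available \cite[Section 10]{Ya}. Our proof uses
the Davis--Putnam--Robinson--Matiyasevich theorem. The idea of obtaining the
integers as derivatives of maps to an elliptic curve is due to Denef \cite{De}. The
multiplicity estimate in Lemma \ref{lem-S} is the differentiation argument of Ein
and Lazarsfeld \cite{EL}.

Our results concern the nef cone as a whole, in characteristic zero. We do not
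settle whether nefness of a single line bundle is decidable, or whether it is an
open condition in families; see Remark \ref{rem-single}.

\section{Preliminaries}

All varieties are over $\CC$. We say that an object is defined over $\QQ$ if it
comes with a model over $\QQ$. Projective bundles and flag bundles parametrize
quotients. Pullbacks of divisor classes are often denoted by the same symbol.

A \textit{curve in} a projective variety $Z$ is a nonconstant morphism
$f:D\to Z$, where $D$ is an irreducible smooth projective curve. For a divisor
class $M$, we write $M\cdot f=\deg f^*M$. For a coherent sheaf $\cF$ on $Z$, let
$f^\natural\cF$ be the quotient of $f^*\cF$ by its torsion, and define
$$
\mu(\cF,f)\,:=\,\mu_{\min}(f^\natural\cF).
$$
Here $\mu_{\min}$ is the smallest Harder--Narasimhan slope, and
$\mu_{\min}(0)=+\infty$.

The number $\mu(\cF,f)$ is nonnegative if $\cF$ is globally generated. It
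increases by $M\cdot f$ when $\cF$ is tensored with a line bundle $M$. For a direct
sum, it is the minimum of the values on the summands. Since the characteristic is
zero, $\mu(\cF,f\circ h)=\deg(h)\,\mu(\cF,f)$ for every finite cover $h$ of $D$.

\begin{lemma}\label{lem-mu}
If $\cF'\to\cF\to\cF''\to 0$ is exact, then
$$
\min\{\mu(\cF',f),\,\mu(\cF'',f)\}\,\leq\,\mu(\cF,f)\,\leq\,\mu(\cF'',f).
$$
\end{lemma}

\begin{proof}
The second inequality holds because $f^\natural\cF''$ is a quotient of
$f^\natural\cF$. For the first, we may assume that $f^\natural\cF\neq0$. Let $W$
be the last Harder--Narasimhan quotient of $f^\natural\cF$. If the map
$f^\natural\cF'\to W$ is nonzero, then $\mu(\cF',f)$ is at most the slope of $W$,
because $W$ is semistable. Otherwise $W$ is a quotient of $f^\natural\cF''$.
\end{proof}

Let $V$ be a vector bundle on a smooth projective variety $Z$ of positive
dimension. Let $\Fl(V)$ be the bundle of flags of quotients of some fixed ranks
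$r_i$, and let $\xi_i$ be the determinant of the universal quotient of rank $r_i$.
Then ${\rm NS}(\Fl(V))_\RR$ is the direct sum of ${\rm NS}(Z)_\RR$ and the lines
$\RR\xi_i$. For a vector bundle $W$ on a curve, let $\theta_r(W)$ be the sum of
its $r$ smallest Harder--Narasimhan slopes, each slope being repeated according to
the rank of the corresponding graded piece.

\begin{proposition}\label{prop-BP}
The class $\sum_i\lambda_i\xi_i+M$ is nef if and only if all $\lambda_i\geq 0$ and
$$
\sum_i\lambda_i\,\theta_{r_i}(f^*V)+M\cdot f\,\geq\,0
$$
for every curve $f$ in $Z$. In particular, $\lambda\xi+M$ is nef on $\PP(V)$ if
and only if $\lambda\geq0$ and $\lambda\,\mu(V,f)+M\cdot f\geq 0$ for every $f$.
\end{proposition}

\begin{proof}
A class on $\Fl(V)$ is nef if and only if its pullback to $\Fl(f^*V)$ is nef for
every $f$. By \cite[Proposition 4.1 and Theorem 5.1]{BP}, the nef cone of
$\Fl(f^*V)$ is generated by the class $\ell$ of a fiber and the classes
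$\xi_i-\theta_{r_i}(f^*V)\,\ell$.
\end{proof}

For a sheaf $\cF$ on $Z\times\Aff^m$, its restriction to $Z\times\{t\}$ is denoted
by $\cF_t$. The next lemma lets us work with arbitrary coherent sheaves.

\begin{lemma}\label{lem-bundle}
Let $\cF$ be a coherent sheaf on $Z\times\Aff^m$ which has, as a quotient, the
pullback of a nonzero vector bundle $G$ on $Z$. Assume that all these are defined
over $\QQ$. Then there is a vector bundle $V$ on $Z\times\Aff^m$, defined over
$\QQ$ and surjecting onto $\cF$, such that
$$
\mu(V_t,f)\,=\,\mu(\cF_t,f)
$$
for all $t\in\CC^m$ and all curves $f$ in $Z$.
\end{lemma}

\begin{proof}
As $\Aff^m$ is affine, there is a presentation $G_1\to G_0\to\cF\to 0$, where $G_0$
and $G_1$ are pullbacks of vector bundles on $Z$. Take a line bundle $A$ on $Z$
such that $G_1^*\otimes A$ and $G^*\otimes A$ are globally generated. Then
$\mu(G,f)\leq A\cdot f$ for all $f$, and $G_1$ is a subbundle of $A^{\oplus j}$ for
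some $j$. The sheaf
$$
V\,:=\,{\rm coker}(G_1\longrightarrow G_0\oplus A^{\oplus j})
$$
is locally free, and the sequence $A^{\oplus j}\to V_t\to\cF_t\to 0$ is exact for
every $t$. Since $\mu(\cF_t,f)\leq\mu(G,f)\leq A\cdot f$, the assertion follows
from Lemma \ref{lem-mu}.
\end{proof}

A \textit{facet} of a closed convex cone with nonempty interior is a face of
codimension one. A semialgebraic cone has only finitely many facets. Indeed, its
boundary lies in the zero set of a nonzero polynomial, and the equation of every
facet divides that polynomial.

\section{A Diophantine criterion}\label{sec3}

\subsection{The surface}

Fix $n\geq1$, and fix an elliptic curve $E$, defined over $\QQ$, whose
endomorphism ring over $\CC$ is $\ZZ$. By Bertini's theorem, there is a smooth
connected curve $B\subset E^n$, defined over $\QQ$, which passes through the origin
and is a complete intersection of very ample divisors. Let $o\in B$ be the origin,
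and let $g\geq 1$ be the genus of $B$.

The morphisms $\varphi:B\to E$ with $\varphi(o)=0$ form a free abelian group of
finite rank $\rho$. Those defined over $\QQ$ form a saturated subgroup. This
subgroup has rank at least $n$, because no nonzero homomorphism $E^n\to E$
contracts $B$. So the group has a basis $\varphi_1,\ldots,\varphi_\rho$ such that
$\varphi_1,\ldots,\varphi_n$ are defined over $\QQ$. We regard $\ZZ^n$ as the
subgroup of $\ZZ^\rho$ generated by the first $n$ basis vectors $e_1,\ldots,e_n$.

Define
$$
S\,:=\,B\times E,\qquad F\,:=\,\{o\}\times E,\qquad p\,:=\,(o,0).
$$
For $v\in\ZZ^\rho$, let $\sigma_v:B\to S$ be the graph of $\sum_iv_i\varphi_i$, and
let $\Gamma_v$ be its image. The $\Gamma_v$ are exactly the sections of $S\to B$
passing through $p$. We have
$$
F^2\,=\,0,\qquad \Gamma_v\cdot F\,=\,1,\qquad \Gamma_v\cdot\Gamma_w\,=\,q(v-w),
$$
where $q(v):=\deg(\sum_iv_i\varphi_i)$ is a positive definite quadratic form. The
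restriction of $\Gamma_v-\Gamma_0$ to the generic fiber of $S\to B$ is, up to
linear equivalence, additive in $v$. Hence
\begin{equation}\label{e-gamma}
\Gamma_v\,\equiv\,\Gamma_0+\sum_iv_i(\Gamma_{e_i}-\Gamma_0)
+\Big(q(v)-\sum_iv_i\,q(e_i)\Big)F;
\end{equation}
the coefficient of $F$ is found by intersecting with $\Gamma_0$.

\begin{lemma}\label{lem-S}
The nef cone of $S$ consists of the classes $M$ with $M^2\geq0$ and
$M\cdot(\Gamma_0+F)\geq 0$.

Let $M$ be nef. Let $D\subset S$ be an irreducible curve with $d:=D\cdot F>0$, and
let $e$ be the multiplicity of $D$ at $p$. Then
$$
M\cdot D\,\geq\,(M\cdot F)\,\frac{e(e-1)}{2d}.
$$
\end{lemma}

\begin{proof}
An irreducible curve on $S$ is either a fiber or is moved by the translations of
$E$. So every effective divisor is nef, and the nef cone is the closure of the
positive cone. This gives the first statement.

Let $\partial$ be a nonzero invariant vector field along $E$. As $h$ runs over the
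local equations of $D$, the functions $\partial h$ define a section of $\cO_D(D)$.
This section is nonzero because $D\to B$ is generically \'etale. As $\partial h$
vanishes at $p$ to order at least $e-1$, we get $D^2\geq e(e-1)$. The class
$D-(D^2/2d)F$ has square zero and positive degree on $F$, so it is nef.
Intersecting it with $M$ gives the inequality.
\end{proof}

Fix the integer
$$
N\,:=\,\max\{2g,\,16\}.
$$
Let $x$ be a local parameter of $B$ at $o$. Let $\omega$ be a nonzero regular
differential on $E$, and let $y$ be the formal parameter of $E$ at $0$ with
$dy=\omega$. We take $x$ and $\omega$ to be defined over $\QQ$. Set
$$
\psi_i\,:=\,y\circ\varphi_i\,\in\,x\,\CC[[x]].
$$
For $i\leq n$, the coefficients of $\psi_i$ are rational. Since $y$ is additive, we
have $y=\sum_iv_i\psi_i(x)$ along $\Gamma_v$.

\begin{lemma}\label{lem-jets}
The series $\psi_1,\ldots,\psi_\rho$ are linearly independent over $\CC$ modulo
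$x^N$.
\end{lemma}

\begin{proof}
Since ${\rm End}(E)=\ZZ$, every proper abelian subvariety of $E^\rho$ is killed by
a nonzero integral linear form. So the map from the Jacobian of $B$ to $E^\rho$
given by the $\varphi_i$ is surjective. Hence the differentials
$\varphi_i^*\omega=d\psi_i$ are linearly independent. A nonzero regular
differential on $B$ cannot vanish at $o$ to order $N-1\geq 2g-1$.
\end{proof}

\subsection{The sheaf attached to a system of equations}

Take polynomials
$$
Q_1,\ldots,Q_l\,\in\,\QQ[t_1,\ldots,t_m,u_1,\ldots,u_n].
$$
For $t\in\CC^m$, define
$$
Z(t)\,:=\,\{v\in\ZZ^n\ \mid\ Q_1(t,v)=\cdots=Q_l(t,v)=0\}.
$$
Let $\delta\geq1$ be a bound for the degrees of the $Q_j$ in $u$. Let $R$ be the
vector space of polynomials in $u$ of degree at most $\delta$, and set
\begin{equation}\label{e-a}
r\,:=\,\dim R,\qquad a\,:=\,N-\frac1r.
\end{equation}

Let ${\mathfrak m}$ be the ideal sheaf of $p$, so that
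$\cO_S/{\mathfrak m}^N=\CC[x,y]/(x,y)^N$. Define
$$
\cK\,\subset\,R\otimes\cO_{S\times\Aff^m}
$$
to be the subsheaf which contains $R\otimes{\mathfrak m}^N\cO_{S\times\Aff^m}$ and
which, modulo this, is generated by the elements
\begin{equation}\label{e-gen}
Q_j(t,u)\quad(1\leq j\leq l),\qquad
h(u)\Big(y-\sum_{i=1}^nu_i\psi_i(x)\Big)\quad(\deg h<\delta).
\end{equation}
This sheaf is defined over $\QQ$. The map $\cK_t\to R\otimes\cO_S$ is an
isomorphism outside $p$. Therefore, for every curve $f:D\to S$, the bundle
$f^\natural\cK_t$ is the image of $f^*\cK_t$ in $R\otimes\cO_D$.

\begin{lemma}\label{lem-K1}
Let $f$ be the normalization of an irreducible curve on $S$ having multiplicity $e$
at $p$. Then $\mu(\cK_t,f)\geq-Ne$.
\end{lemma}

\begin{proof}
The ideal ${\mathfrak m}\cO_D$ defines a divisor $\Delta$ of degree $e$. The bundle
$f^\natural\cK_t$ contains $R\otimes\cO_D(-N\Delta)$ as a subsheaf of full rank.
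\end{proof}

\begin{lemma}\label{lem-K2}
Take $v\in\ZZ^\rho$. If $v\in Z(t)$, then $\mu(\cK_t,\sigma_v)=-N$. If
$v\notin Z(t)$, then $\mu(\cK_t,\sigma_v)\geq-a$.
\end{lemma}

\begin{proof}
The bundle $W:=(\sigma_v^\natural\cK_t)\otimes\cO_B(No)$ has rank $r$ and contains
$R\otimes\cO_B$. So every quotient bundle of $W$ is generically generated by global
sections. Such a bundle has nonnegative degree, and it is trivial if its degree is
zero. Consequently $\mu_{\min}(W)=0$ if $W$ surjects onto $\cO_B$, and
$\mu_{\min}(W)\geq1/r$ otherwise. We must show that $W$ surjects onto $\cO_B$ if
and only if $v\in Z(t)$.

A surjection $W\to\cO_B$ is determined by its restriction to $R\otimes\cO_B$, which
is a nonzero linear form $\alpha:R\to\CC$. A nonzero linear form $\alpha$ arises in
this way if and only if it kills the elements \eqref{e-gen} modulo $x^N$, after the
substitution $y=\sum_iv_i\psi_i(x)$. By Lemma \ref{lem-jets}, this means that
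$\alpha(Q_j(t,\cdot))=0$ for all $j$, and that
\begin{equation}\label{e-alpha}
\alpha(u_ih)\,=\,v_i\,\alpha(h)\quad(i\leq n),\qquad v_i\,\alpha(h)\,=\,0\quad(i>n)
\end{equation}
for all $h$ of degree less than $\delta$.

By induction on the degree, the first set of equations in \eqref{e-alpha} says that
$\alpha(P)=\alpha(1)\,P(v_1,\ldots,v_n)$ for all $P\in R$. In particular
$\alpha(1)\neq0$. The second set then says that $v\in\ZZ^n$, and the remaining
conditions say that $Q_j(t,v)=0$ for all $j$. So $\alpha$ exists if and only if
$v\in Z(t)$.
\end{proof}

\section{The nef cone of $\PP(V)$}\label{sec4}

We add two summands to $\cK$. Their purpose is to make all curves other than the
sections $\Gamma_v$ irrelevant to $\cK$.

\begin{lemma}\label{lem-W}
There is a semistable vector bundle on $B$, defined over $\QQ$, of rank $r$ and
slope $-a$.
\end{lemma}

\begin{proof}
Put $W_1=\cO_B(o)$. Given $W_i$ of rank $i$ and degree one, Riemann--Roch shows
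that $H^1(B,W_i^*)\neq0$. So there is a nonsplit extension
$$
0\longrightarrow\cO_B\longrightarrow W_{i+1}\longrightarrow W_i\longrightarrow0
$$
defined over $\QQ$. We claim that every nonzero quotient bundle of $W_{i+1}$ has
positive degree. Assume this for $W_i$, and let $W$ be a nonzero quotient bundle of
$W_{i+1}$ with $\deg W\leq0$. The map $\cO_B\to W$ is then nonzero. The saturation
$L$ of its image has nonnegative degree, and $W/L$ is a quotient of $W_i$. Hence
$W=L$, and $\cO_B\to W$ is an isomorphism. This splits the extension, which is a
contradiction.

Thus $\mu_{\min}(W_r)=1/r$, and $W_r\otimes\cO_B(-No)$ is the required bundle.
\end{proof}

Let $G$ be the pullback to $S$ of this bundle. Then
\begin{equation}\label{e-G}
\mu(G,f)\,=\,-a\,F\cdot f
\end{equation}
for every curve $f$ in $S$. Let ${\mathcal T}$ be a line bundle of degree $-N$ on
$F$, defined over $\QQ$ and regarded as a sheaf on $S$. Apply Lemma
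\ref{lem-bundle} to $\cK\oplus G\oplus{\mathcal T}$. We get a vector bundle $V$ on
$S\times\Aff^m$, defined over $\QQ$, such that
\begin{equation}\label{e-V}
\mu(V_t,f)\,=\,\min\{\mu(\cK_t,f),\ \mu(G,f),\ \mu({\mathcal T},f)\}.
\end{equation}

Let $K$ be the cone of all classes $\lambda\xi+M$ satisfying
\begin{equation}\label{e-K}
\lambda\,\geq\,0,\qquad M-a\lambda F\,\in\,\Nef(S),\qquad M\cdot F\,\geq\,N\lambda.
\end{equation}
It does not depend on $t$, and it is semialgebraic by Lemma \ref{lem-S}. For
$v\in\ZZ^n$, define the linear form
$$
\ell_v(\lambda\xi+M)\,:=\,M\cdot\Gamma_v-N\lambda.
$$

\begin{theorem}\label{thm1}
For every $t\in\CC^m$,
$$
\Nef(\PP(V_t))\,=\,\{L\in K\ \mid\ \ell_v(L)\geq0\ \text{ for all }\ v\in Z(t)\}.
$$
\end{theorem}

\begin{proof}
Both sides lie in the half-space $\lambda\geq0$, and both meet the hyperplane
$\lambda=0$ in $\Nef(S)$. So we may assume that $\lambda=1$. By Proposition
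\ref{prop-BP} and \eqref{e-V}, the class $\xi+M$ is nef if and only if
\begin{equation}\label{e-test}
\mu(\cF,f)+M\cdot f\,\geq\,0
\end{equation}
for each of the three sheaves $\cF=\cK_t,\,G,\,{\mathcal T}$ and for all $f$. It
suffices to take for $f$ the normalization of an irreducible curve $D\subset S$.

For $G$, the condition \eqref{e-test} says that $M_0:=M-aF$ is nef. For
${\mathcal T}$, it says that $M\cdot F\geq N$. For $\cK_t$ and $f=\sigma_v$ with
$v\in Z(t)$, it says that $M\cdot\Gamma_v\geq N$, by Lemma \ref{lem-K2}. So all
the stated conditions are necessary.

Now assume these conditions. We need to prove \eqref{e-test} for $\cK_t$. Let
$d=D\cdot F$, and let $e$ be the multiplicity of $D$ at $p$. By Lemma
\ref{lem-K1}, it is enough to have $M\cdot D\geq Ne$.

If $d=0$, then $D$ is a fiber, so $e\leq1$ and $M\cdot D\geq N$.

Let $d>0$. Then $e\leq d$, and $M\cdot D=M_0\cdot D+ad\geq ad$. If $e\leq d/2$, we
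are done because $a\geq N/2$.

Suppose that $e>d/2$ and $d\geq2$. Then $e\geq2$, so $e(e-1)\geq e^2/2>d^2/8$. As
$M_0\cdot F\geq N\geq16$, Lemma \ref{lem-S} gives $M_0\cdot D\geq d$. Therefore
$$
M\cdot D\,\geq\,(a+1)d\,\geq\,Ne.
$$

The remaining case is $d=e=1$. Here $D=\Gamma_v$ for some $v\in\ZZ^\rho$. If
$v\in Z(t)$, then $M\cdot D\geq N$ by assumption. If $v\notin Z(t)$, then
$\mu(\cK_t,\sigma_v)\geq-a$ by Lemma \ref{lem-K2}, while $M\cdot D\geq a$. So
\eqref{e-test} holds in all cases.
\end{proof}

For $v\in\ZZ^n$, define
\begin{equation}\label{e-Lv}
L_v\,:=\,\xi+(N+1)\Gamma_v+NF.
\end{equation}
Note that
\begin{equation}\label{e-lw}
\ell_w(L_v)\,=\,(N+1)\,q(v-w).
\end{equation}

\begin{proposition}\label{prop-facet}
If $v\in Z(t)$, then in a neighborhood of $L_v$ the cone $\Nef(\PP(V_t))$ coincides
with the half-space $\ell_v\geq0$. Hence distinct elements of $Z(t)$ give distinct
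facets. The nef cone equals $K$ if and only if $Z(t)$ is empty, and it is
semialgebraic if and only if $Z(t)$ is finite.
\end{proposition}

\begin{proof}
The class $(N+1)\Gamma_v+F/r$ has positive square, so it is ample. Therefore $L_v$
lies in the interior of $K$. Moreover, there is an $\epsilon>0$ such that
$M-a\lambda F-\epsilon(\Gamma_0+F)$ is nef for all $L=\lambda\xi+M$ near $L_v$. For
such $L$ we have
$$
\ell_w(L)\,\geq\,\epsilon\,(q(w)+1)-\lambda/r.
$$
So all but finitely many $\ell_w$ are positive on a fixed neighborhood of $L_v$. By
\eqref{e-lw}, after shrinking the neighborhood, this holds for all $w\neq v$. As
$\ell_v(L_v)=0$, the proposition follows from Theorem \ref{thm1}.
\end{proof}

\begin{remark}\label{rem-single}
{\rm Take $L=\lambda\xi+M\in K$ with $\lambda>0$. By \eqref{e-gamma},
$$
\ell_v(L)\,=\,(M\cdot F)\,q(v)+O(1+|v|),
$$
and $M\cdot F>0$. So the nefness of any one class depends on only finitely many
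$v$. Thus these examples say nothing against the decidability, or the openness, of
nefness for a single line bundle.}
\end{remark}

\section{The nef cone of flag bundles}\label{sec5}

We now transfer the result from $S$ to the plane by taking direct images. A plane
curve has several lifts to $S$, and the direct images of different bundles could
have their smallest slopes along different lifts. The first two lemmas rule this
out. The hyperplane class of a projective space, and its pullbacks, are denoted by
$H$.

\subsection{Projection to the plane}

\begin{lemma}\label{lem-pi}
There is a finite morphism $\pi:S\to\PP^2$, defined over $\QQ$, with the following
property. Let $S_2$ be the closure in $S\times_{\PP^2}S$ of the complement of the
diagonal. Then the projection $S_2\to B\times B$ is finite.
\end{lemma}

\begin{proof}
Let $A$ be the external tensor product of $\cO_B((2g+1)o)$ and a line bundle of
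degree five on $E$, defined over $\QQ$. A triple of sections of $A$ without common
zeros defines a finite morphism $\pi:S\to\PP^2$, and such triples form a nonempty
open set. Write $F_b=\{b\}\times E$. The space $H^0(S,A)$ surjects onto the
sections of $A$ over the divisor $F_b+F_{b'}$ for all $b,b'\in B$, including the
case $b=b'$. We make three dimension counts.

If $\pi|_{F_b}$ is not birational onto its image, then the image is a line, since
five is prime. So the three sections are linearly dependent on $F_b$. For fixed
$b$, this condition has codimension three.

The $1$--jets of sections of $A$ at two given points of $F_b$ can be prescribed
arbitrarily. So, for fixed $b$, the condition that $\pi$ is ramified along all of
$F_b$ has codimension at least two.

Let $b\neq b'$, and fix the restriction of the triple to $F_b$. Its values at three
given points of $F_{b'}$ can still be prescribed arbitrarily. So the condition
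$\pi(F_{b'})=\pi(F_b)$ has codimension at least three.

Hence, for a general triple, none of these three conditions holds for any $b$ and
$b'$. We may take such a triple to be defined over $\QQ$. Suppose that $S_2$
contains an irreducible curve lying in $F_b\times F_{b'}$. If the curve is not in
the diagonal, then the first or the third condition holds. If it is in the
diagonal, then the second holds, because the diagonal is open in
$S\times_{\PP^2}S$ wherever $\pi$ is \'etale. So $S_2\to B\times B$ is finite.
\end{proof}

Fix such a $\pi$. For a vector bundle $\cG$ on $S$, write
$\cG(kF)=\cG\otimes\cO_S(kF)$. As $\pi^*\pi_*\cG(kF)\to\cG(kF)$ is surjective, we
have
\begin{equation}\label{e-upper}
\mu(\pi_*\cG(kF),\pi\circ\gamma)\,\leq\,\mu(\cG(kF),\gamma)
\end{equation}
for every curve $\gamma$ in $S$. The next lemma is a partial converse.

\begin{lemma}\label{lem-lift}
Given positive integers $\beta$ and $c$, there is a positive integer $k$ with the
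following property. Every curve in $\PP^2$ has, after a finite cover, a lift
$\gamma$ to $S$ such that
$$
\mu(\pi_*\cG(kF),\pi\circ\gamma)\,\geq\,\min\{\mu(\cG(kF),\gamma),\ c\,H\cdot\gamma\}
$$
simultaneously for all vector bundles $\cG$ on $S$ for which $\cG\otimes H^\beta$
is globally generated.
\end{lemma}

\begin{proof}
Let $\varpi:Y\to\PP^2$ be the normalization in the Galois closure of $\pi$. Let
$g_1,\ldots,g_\nu:Y\to S$ be the $\nu=\deg\pi$ morphisms over $\PP^2$. The Galois
group permutes them transitively. For $j\geq2$, the pair $(g_1,g_j)$ is a finite
morphism from $Y$ to $S_2$. By Lemma \ref{lem-pi}, the class $g_1^*F+g_j^*F$ is
ample. Choose $\epsilon>0$ such that
\begin{equation}\label{e-gap}
g_1^*F+g_j^*F-2\epsilon H\quad\text{is nef for all }\ j\geq2.
\end{equation}

The scheme $Y\times_{\PP^2}S$ is finite and flat over $Y$, and generically reduced.
So it is reduced, and it is the union of the $\nu$ sections given by the $g_j$. Let
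$I_j$ be the ideal of the union of the first $j$ sections. Restriction to the
$j$--th section identifies $I_{j-1}/I_j$ with an ideal sheaf $J_j\subset\cO_Y$, and
$J_1=\cO_Y$. Hence $\varpi^*\pi_*\cG(kF)$ has a filtration with successive
quotients
$$
J_j\otimes g_j^*\cG(kF),\qquad 1\leq j\leq\nu.
$$
Choose $b$ such that all $J_j\otimes H^b$ are globally generated, and then choose
$k$ with $k\epsilon\geq b+\beta+c$.

After a finite cover, a given curve in $\PP^2$ lifts to a curve $\phi$ in $Y$.
Composing $\phi$ with an element of the Galois group, we may assume that
$\gamma:=g_1\circ\phi$ has the smallest $F$--degree among the curves
$g_j\circ\phi$. Then \eqref{e-gap} gives
$F\cdot(g_j\circ\phi)\geq\epsilon H\cdot\gamma$ for $j\geq2$. Consequently, for
$j\geq 2$,
$$
\mu(J_j\otimes g_j^*\cG(kF),\phi)\,\geq\,(k\epsilon-b-\beta)\,H\cdot\gamma
\,\geq\,c\,H\cdot\gamma.
$$
For $j=1$, the left side equals $\mu(\cG(kF),\gamma)$. Now apply Lemma
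\ref{lem-mu} to the filtration.
\end{proof}

\subsection{The flag bundle}

Let $X$ be as in Theorem \ref{thm0}, and let $d=\dim X$. Choose a finite morphism
$\eta:X\to\PP^d$ and a linear embedding $\iota:\PP^2\to\PP^d$, both defined over
$\QQ$.

Put $\cG_0=V$, the bundle constructed in Section \ref{sec4}. Let
$\cG_1,\ldots,\cG_s$, where $s=2n+3$, be the line bundles
$$
\cO_S(\pm\Gamma_0),\quad\cO_S(\pm\Gamma_{e_1}),\quad\ldots,\quad
\cO_S(\pm\Gamma_{e_n}),\quad\cO_S,
$$
with $\cG_s=\cO_S$. We regard all of them as bundles on $S\times\Aff^m$. Choose
$\beta\geq1$ such that $\cG_i\otimes H^\beta$ is globally generated for $i\geq0$,
and $\cG_i^*\otimes H^\beta$ is globally generated for $i\geq1$. By \eqref{e-G} and
\eqref{e-V} we have $\mu(V_t,\gamma)\leq0$. Therefore
\begin{equation}\label{e-beta}
|\mu(\cG_{i,t},\gamma)|\,\leq\,\beta\,H\cdot\gamma
\end{equation}
for all $i$, all $t$ and all curves $\gamma$ in $S$. Set $c=2\beta+1$, and take $k$
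as in Lemma \ref{lem-lift}.

Apply Lemma \ref{lem-bundle} to the sheaves
$$
\iota_*\pi_*\cG_i(kF)\,\oplus\,\cO_{\PP^d}(c),\qquad 0\leq i\leq s,
$$
on $\PP^d\times\Aff^m$. The formation of these sheaves commutes with restriction
to $t$, because $\iota\circ\pi$ is finite. Pulling back the resulting bundles by
$\eta$, we get vector bundles $\cE_0,\ldots,\cE_s$ on $X\times\Aff^m$, each of rank
at least two. Define the cone
$$
{\mathcal C}_t\,\subset\,\RR^{s+1}\times\RR
$$
to consist of all $(\lambda,\tau)$ such that every $\lambda_i\geq0$, and
$$
\sum_{i=0}^s\lambda_i\,\mu(\cE_{i,t},f)+\tau\,H\cdot f\,\geq\,0
$$
for every curve $f$ in $X$.

\begin{lemma}\label{lem-flag}
There are a vector bundle $\cE$ on $X\times\Aff^m$, defined over $\QQ$, a type of
flags, and a linear isomorphism, independent of $t$, which takes
$\Nef(\Fl(\cE_t))$ onto ${\mathcal C}_t$ for every $t\in\CC^m$.
\end{lemma}

\begin{proof}
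Some twist of $\cE_i$ by a power of $H$ is globally generated on $X\times\Aff^m$,
and $c_1(\cE_{i,t})$ is numerically independent of $t$. So there is an integer $b$
such that, for all $i$, $t$ and $f$, every Harder--Narasimhan slope of
$f^*\cE_{i,t}$ has absolute value less than $b\,H\cdot f$. Define
$$
\cE\,:=\,\bigoplus_{i=0}^s\cE_i\otimes H^{2bi},\qquad
r_i\,:=\,1+\sum_{j<i}{\rm rank}(\cE_j)\quad(0\leq i\leq s),
$$
and consider flags of quotients of ranks $r_0<\cdots<r_s$. On every curve, the
slopes of each summand of $\cE_t$ are smaller than those of the next summand.
Hence
$$
\theta_{r_i}(f^*\cE_t)\,=\,\mu(\cE_{i,t},f)+\kappa_i\,H\cdot f,
$$
where the numbers $\kappa_i$ do not depend on $t$ or $f$. Now
${\rm NS}(X)_\RR=\RR H$. By Proposition \ref{prop-BP}, the class
$\sum_i\lambda_i\xi_i+\tau H$ is nef if and only if
$(\lambda,\,\tau+\sum_i\kappa_i\lambda_i)\in{\mathcal C}_t$.
\end{proof}

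Set $\zeta_0=\xi$, and set $\zeta_i=c_1(\cG_i)$ for $i\geq1$. For a subset
$I\subset\{0,\ldots,s\}$, define the linear map
$$
\Phi_I(\lambda,\tau)\,:=\,\sum_{i\in I}\lambda_i(\zeta_i+kF)
+\Big(\tau+c\sum_{i\notin I}\lambda_i\Big)H\,\in\,{\rm NS}(\PP(V_t))_\RR.
$$
When $I$ is the whole set, this map is denoted by $\Phi$.

\begin{lemma}\label{lem-cone}
Assume that every $\lambda_i\geq0$. Then $(\lambda,\tau)\in{\mathcal C}_t$ if and
only if $\Phi_I(\lambda,\tau)$ is nef on $\PP(V_t)$ for every $I$.

If, in addition, $\tau\geq-\sum_i\lambda_i$, then
$(\lambda,\tau)\in{\mathcal C}_t$ if and only if $\Phi(\lambda,\tau)$ is nef.
\end{lemma}

\begin{proof}
For a curve $\gamma$ in $S$, write $h=H\cdot\gamma$ and
$w_i=\mu(\cG_{i,t},\gamma)+k\,F\cdot\gamma$. We first show that
$(\lambda,\tau)\in{\mathcal C}_t$ if and only if
\begin{equation}\label{e-min}
\sum_i\lambda_i\min\{w_i,\,ch\}+\tau h\,\geq\,0\qquad\text{for all }\ \gamma.
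\end{equation}
Every curve in $\PP^d$ lifts to $X$ after a finite cover, so the inequalities
defining ${\mathcal C}_t$ may be tested on curves in $\PP^d$. They imply
\eqref{e-min}, by \eqref{e-upper}. Conversely, assume \eqref{e-min}. The inequality
for a curve in $\iota(\PP^2)$ then follows from Lemma \ref{lem-lift}. For any other
curve the inequality reads $c\sum_i\lambda_i+\tau\geq0$, and this is a consequence
of \eqref{e-min}.

The left side of \eqref{e-min} is the minimum, over all $I$, of
$$
\sum_{i\in I}\lambda_iw_i+\Big(\tau+c\sum_{i\notin I}\lambda_i\Big)h.
$$
So the first statement follows from Proposition \ref{prop-BP}.

For the second statement, assume that $\Phi(\lambda,\tau)$ is nef, so that
$\sum_i\lambda_iw_i+\tau h\geq0$ for all $\gamma$. If
$k\,F\cdot\gamma\leq(\beta+1)h$, then \eqref{e-beta} gives $w_i\leq ch$ for all
$i$, and \eqref{e-min} holds for $\gamma$. Otherwise \eqref{e-beta} gives
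$w_i\geq h$ for all $i$. The left side of \eqref{e-min} is then at least
$(\sum_i\lambda_i+\tau)h\geq0$.
\end{proof}

\begin{theorem}\label{th-fl}
There is a semialgebraic cone ${\mathcal N}$ such that
$\Nef(\Fl(\cE_t))={\mathcal N}$ whenever $Z(t)$ is empty. If $Z(t)$ is infinite,
then $\Nef(\Fl(\cE_t))$ has infinitely many facets.
\end{theorem}

\begin{proof}
By Lemma \ref{lem-flag}, we may work with ${\mathcal C}_t$. If $Z(t)$ is empty,
then Theorem \ref{thm1} and Lemma \ref{lem-cone} give
$$
{\mathcal C}_t\,=\,\{\lambda_0,\ldots,\lambda_s\geq0\}\,\cap\,\bigcap_I\Phi_I^{-1}(K).
$$
This cone is semialgebraic and independent of $t$.

Assume that $Z(t)$ is infinite. By \eqref{e-gamma} and \eqref{e-Lv},
$$
L_v\,=\,\xi+(N+1)\Big(\big(1-\sum_iv_i\big)\Gamma_0+\sum_iv_i\Gamma_{e_i}\Big)+b_vF,
$$
where $b_v=(N+1)q(v)+O(1+|v|)$. Put $\lambda_0=1$. Choose positive numbers
$\lambda_1,\ldots,\lambda_{s-1}$, of size $O(1+|v|)$, such that
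$\sum_{i=1}^{s-1}\lambda_i\zeta_i$ equals the middle term. Define $\lambda_s$ by
the equation $k\sum_{i=0}^s\lambda_i=b_v$. Since $q$ is positive definite,
$\lambda_s>0$ for all but finitely many $v$. For these $v$, the point
$P_v:=(\lambda,0)$ satisfies $\Phi(P_v)=L_v$, and it lies in the open set where all
$\lambda_i>0$ and $\tau>-\sum_i\lambda_i$.

Let $v\in Z(t)$ be such an element. By the second part of Lemma \ref{lem-cone} and
Proposition \ref{prop-facet}, the cone ${\mathcal C}_t$ coincides near $P_v$ with
the set $\ell_v\circ\Phi\geq0$. The linear form $\ell_v\circ\Phi$ vanishes at
$P_v$. It is nonzero, because the coefficient of $\lambda_s$ in it is $k$. So it
defines a facet. By \eqref{e-lw}, this facet does not contain $P_w$ for $w\neq v$.
Hence there are infinitely many facets.
\end{proof}

\subsection{Jump loci}\label{se-jump}

The Davis--Putnam--Robinson--Matiyasevich theorem states that every recursively
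enumerable subset of $\ZZ^j$ is a coordinate projection of the set of integer zeros
of a polynomial with integer coefficients \cite{Ma}, \cite{Da}.

\begin{proof}[Proof of Theorem \ref{thm0}]
Let $\Sigma\subset\QQ^m$ be recursively enumerable. Then so is
$$
\{(v_1,\ldots,v_{m+1})\in\ZZ^{m+1}\ \mid\ v_{m+1}>0,\ \
(v_1,\ldots,v_m)/v_{m+1}\in\Sigma\}.
$$
This set is therefore the projection, to the first $m+1$ coordinates, of the set of
integer zeros of a polynomial $P(u_1,\ldots,u_{n-1})$. Consider the following
system, in which the variable $u_n$ does not occur:
$$
P(u_1,\ldots,u_{n-1})\,=\,0,\qquad t_j\,u_{m+1}-u_j\,=\,0\quad(1\leq j\leq m).
$$
For $t\in\CC^m$, the set $Z(t)\subset\ZZ^n$ is infinite if $t\in\Sigma$, and it is
empty otherwise. Apply Theorem \ref{th-fl}. For $t\notin\Sigma$ the nef cone is
${\mathcal N}$; in particular, ${\mathcal N}$ is the generic cone. For
$t\in\Sigma$ the nef cone has infinitely many facets, so it is not semialgebraic
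and differs from ${\mathcal N}$. This proves that (1) implies (2), along with the
last assertion.

For the converse, take any $\cE$ and any type of flags. Since ampleness is an open
condition, the nef cone of every fiber is contained in the generic cone. So a point
$t\in\QQ^m$ lies in the jump locus if and only if some integral combination $L$ of
the $\xi_i$ and $H$ is ample on the generic fiber and is not nef on $\Fl(\cE_t)$.
The first condition holds if and only if some positive multiple of $L$ is very
ample on the fiber over $\QQ(t_1,\ldots,t_m)$. The second holds if and only if $L$
has negative degree on some curve in $\Fl(\cE_t)$ defined over $\overline\QQ$. Very
ampleness of a given line bundle, and its degree on a given curve, can be computed
(see \cite[Section 10]{Ya}). Running through all $t$, all $L$, all multiples and
all curves therefore lists the rational points of the jump locus. Hence (2) implies
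(1).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor0}]
Apply Theorem \ref{thm0} with $X=\PP^2$ and $m=1$, taking for $\Sigma$ a subset of
$\ZZ$ which is recursively enumerable but not decidable. For an integer $t$, the
cone $\Nef(\Fl(\cE_t))$ is semialgebraic if and only if $t\notin\Sigma$. Since
$1/2\notin\Sigma$, this is also the condition for it to equal
$\Nef(\Fl(\cE_{1/2}))$.
\end{proof}

\begin{remark}\label{rem-general}
{\rm The assumption on the Picard number of $X$ was used only to know that the
$\xi_i$ and $H$ span the N\'eron--Severi group of the flag bundle. For an arbitrary
smooth projective $X$ over $\QQ$ of dimension at least two, Theorem \ref{thm0}
holds for the intersection of the nef cone with the span of these classes. For
curves it fails, by \cite{BP}.}
\end{remark}

\end{document}
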